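\documentclass[aps,pra,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Res}{\operatorname{Res}}
\begin{document}

\title{Cohomology of the Manifolds of Bipartite Pure States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Betti numbers, over an arbitrary field, of the manifolds of pure states of an $n\times m$ system with any given Schmidt rank or Schmidt coefficients. The same is done for the states whose Schmidt rank is at most, or greater than, a given number, that is, for the projective determinantal varieties and their complements. The answer is read off from the Euclidean algorithm for $(t+1)^m$ and $t^n$. All torsion primes of these spaces are found. A product decomposition proposed earlier for the states of Schmidt rank $k$ is shown to hold exactly when $k=1$ or $k=n=m$.
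\end{abstract}

\maketitle

The entanglement of a bipartite pure state, on which protocols such as teleportation and dense coding rely, is described by its Schmidt decomposition \cite{nielsen}. Two such states are related by invertible local operations exactly when they have the same Schmidt rank, and by local unitary transformations exactly when they have the same Schmidt coefficients. Each of these entanglement classes is a manifold, and its global structure governs the continuous families of states in the class.

Let ${\mathcal H}=\C^n\otimes\C^m$ with $n\le m$. For $n=m$, Sino{\l}\c{e}cka, \.Zyczkowski and Ku\'s \cite{szk} described the local unitary orbits as homogeneous spaces and announced a product decomposition for them. Yu, Jost-Li, Li, Lv and Fei \cite{yu} gave holomorphic coordinates on the manifold $D_k$ of pure states of Schmidt rank $k$. Their main theorem states that
\begin{equation}\label{prod}
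D_k\simeq G(n,k)\times\big(CP^{k^2-1}\setminus\{\det=0\}\big)\times G(m,k),
\end{equation}
where $G(n,k)$ is the Grassmannian. The argument chooses a basis in every $k$-dimensional subspace, which in general can be done continuously only on a chart. It therefore shows that $D_k$ is a fibre bundle over $G(n,k)\times G(m,k)$, and leaves the global structure open.

More is known if the overall phase is not divided out. Zach \cite{zach} and L\H{o}rincz and Raicu \cite{lr} computed the cohomology of the space of matrices of rank $k$, and \cite{lr} also gives the rational Borel--Moore homology of the affine determinantal varieties. For states, the case $k=1$ is $CP^{n-1}\times CP^{m-1}$. The case $k=n$ is homotopy equivalent to a projective unitary group or a projective Stiefel manifold, whose cohomology is due to Baum and Browder \cite{bb} and to Astey, Gitler, Micha and Pastor \cite{agmp}. The projective hypersurface $\det=0$ is studied in \cite{can}. Recently Illmer, Netzer and Wolf \cite{inw} found the homology of the set of entangled pure states in low degrees. For $1<k<n$ the general theory of homogeneous spaces \cite{munk} expresses $H^*(D_k)$ as a Tor group, but to our knowledge this group has not been evaluated.

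In this paper we evaluate it for all $n,m,k$ and over every field. The main observation is that the group is symmetric in two polynomials, and that replacing one of them by its normalized remainder modulo the other only rescales a differential. The same method applies to the singular varieties of states of bounded Schmidt rank and to their complements. It also gives all torsion primes and decides when (\ref{prod}) is true.

We identify vectors of ${\mathcal H}$ with $n\times m$ matrices, so that the Schmidt coefficients are the nonzero singular values. Let $D_k$, $D_{\le k}$, $D_{>k}\subset CP^{mn-1}$ be the sets of states of rank $k$, at most $k$, and greater than $k$. The complex codimension of $D_k$ is $c_k=(n-k)(m-k)$. Let $D(\mu)$ be the set of states with Schmidt coefficients $\mu=(\mu_1,\dots,\mu_k)$. Unless stated otherwise, cohomology has coefficients in a fixed field $\F$. We write
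$$
P(Y)=\sum_j\dim H^j(Y)\,z^j,\qquad q=z^2,\qquad [a]=1+q+\dots+q^{a-1},\qquad a_+=\max(a,0).
$$
We put $[a]!=[1]\cdots[a]$ and $\qb ab=[a]!/([b]!\,[a-b]!)$, which is taken to be zero for $b>a$.

The field enters only through the integers
\begin{equation}\label{delta}
\Delta_d=\det\left(\binom{m}{d+i-j}\right)_{0\le i,j<n-d}=\prod_{i=1}^{d}\prod_{j=1}^{n-d}\frac{m-i+j}{i+j-1},\qquad 0\le d\le n.
\end{equation}
The second equality is the dual Jacobi--Trudi identity combined with the hook-content formula. We have $\Delta_0=\Delta_n=1$, and for $d\ge1$ Giambelli's formula says that $\Delta_d$ is the degree of $D_{\le d}$ \cite{fulton}. Let
$$
n=d_1>d_2>\dots>d_l=0
$$
be the list of those $d$ for which $\Delta_d\neq0$ in $\F$. In characteristic zero it is $n,n-1,\dots,0$. Put $d_0=m$ and, for $1\le i<l$,
$$
e_i=d_{i-1}-d_{i+1}>0,\qquad E_i=e_1+\dots+e_i=m+n-d_i-d_{i+1}.
$$
Let $R=\F[x]$. The first lemma is a known consequence of the theory of subresultants; compare \cite{bostan}.

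\medskip
{\sf [Lemma 1]} There are polynomials $f_0=(t+x)^m$, $f_1=t^n$, $f_2,\dots,f_l=1$ in $R[t]$, homogeneous in $(x,t)$, with $f_i$ monic of degree $d_i$ in $t$, such that
\begin{equation}\label{euclid}
f_{i-1}\equiv\gamma_i\,x^{e_i}f_{i+1}\pmod{f_i},\qquad \gamma_i\in\F\setminus\{0\},\quad 1\le i<l.
\end{equation}
Consecutive $f_i$ are coprime over $\F(x)$.

{\sf [Proof]} Apply the Euclidean algorithm to the coprime polynomials $(t+1)^m$ and $t^n$, make the remainders monic, and homogenize. It remains to identify the degrees. An integer $0\le d<n$ is the degree of a remainder if and only if there is no nonzero pair $\alpha,\beta\in\F[t]$ with $\deg\alpha<n-d$, $\deg\beta<m-d$ and $\deg(\alpha\cdot(t+1)^m+\beta t^n)<d$ (\cite{gg}, Section 6.10). For each $\alpha$, exactly one $\beta$ cancels the terms of degree at least $n$. So the condition is that the map sending $\alpha$ to the coefficients of $t^d,\dots,t^{n-1}$ in $\alpha\cdot(t+1)^m$ be injective. Its determinant is $\Delta_d$. \hfill$\Box$

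\medskip
We next attach a complex and an ideal to a pair of polynomials. Let $A$ be a commutative $\F$-algebra and let $f\in A[t]$ be monic of degree $a$. For $0\le k\le a$ let $G_k(f)$ be the universal $A$-algebra over which $f=\phi\phi'$, with $\phi,\phi'$ monic of degrees $k,a-k$. When the coefficients of $f$ are indeterminates, this is the $U(a)$-equivariant cohomology of $G(a,k)$, and the roots of $\phi,\phi'$ are the Chern roots of the tautological subbundle and quotient bundle. By base change, $G_k(f)$ is always a free $A$-module, with a basis whose degrees are counted by $\qb ak$. Integration over the Grassmannian gives an $A$-linear map $\int:G_k(f)\to A$.

For $g\in A[t]$ define the Koszul complex
$$
K_k(f,g)=G_k(f)\otimes\Lambda(y_0,\dots,y_{k-1}),\qquad \sum_{j=0}^{k-1}(\partial y_j)\,t^j=g\bmod\phi,
$$
and put $K_k(f,g)=0$ for $k>a$. Define the ideal
$$
J_k(f,g)=\sum_{s=0}^{\min(k,a)}\Big\{\int\alpha\Res(\phi',g):\ \alpha\in G_s(f)\Big\}\subset A,\qquad J_{-1}=0,
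$$
where $\Res(\phi',g)$ is the product of the values of $g$ at the roots of $\phi'$. Both constructions commute with base change and depend on $g$ only through $g\bmod f$. Note that $J_0=(\Res(f,g))$ and that $J_k=A$ for $k\ge a$.

For any $a,b\ge0$, the group $\Gamma=U(a)\times U(b)$ acts on the $a\times b$ matrices by $M\mapsto U_1MU_2^{-1}$. Let $X_k$ and $X_{>k}$ be the sets of matrices of rank $k$ and of rank greater than $k$. The ring $S=S_{a,b}=H^*(B\Gamma)$ is the polynomial ring on the coefficients of $f=\prod(t-v_i)$ and $g=\prod(t-w_j)$, where $v_i$ and $w_j$ are the Chern roots of $\C^a$ and $\C^b$. Part (ii) of the next lemma is a form of Pragacz's description of the classes supported on a degeneracy locus \cite{prag}. We include a proof by the stratification method of Atiyah and Bott \cite{ab}.

\medskip
{\sf [Lemma 2]} Let $N_k=H^*_\Gamma(X_k)$.

(i) If $k\le\min(a,b)$, then $N_k$ is the polynomial ring on the coefficients of monic polynomials $\phi,\phi',\phi''$ of degrees $k,a-k,b-k$, with $f=\phi\phi'$ and $g=\phi\phi''$. Otherwise $N_k=0$. In both cases $K_k(f,g)$ is a free resolution of $N_k$ over $S$.

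(ii) $H^*_\Gamma(X_{>k})=S/J_k(f,g)$, and $J_k(f,g)=J_k(g,f)$. For $k\le\min(a,b)$ the map $\alpha\mapsto\int\alpha\Res(\phi',g)$ induces an isomorphism $N_k\to J_k/J_{k-1}$.

{\sf [Proof]} Let $k\le\min(a,b)$. By polar decomposition, $X_k$ deformation retracts equivariantly onto the set of partial isometries of rank $k$. This is one orbit, with stabilizer $U(k)\times U(a-k)\times U(b-k)$, which gives the description of $N_k$. The algebra $G_k(f)$ is the polynomial ring on the coefficients of $\phi,\phi',g$. Division with remainder replaces the coefficients of $g$, as polynomial generators, by those of the quotient $\phi''$ and of $g\bmod\phi$. Hence the $\partial y_j$ form a regular sequence with quotient ring $N_k$. If $b<k\le a$, then $\partial y_b=1$ and the complex is exact. If $k>a$, it is zero. This proves (i).

The set $X_k$ is a closed complex submanifold of $X_{>k-1}$ with complement $X_{>k}$, and $N_k$ lies in even degrees. By descending induction on $k$, the Gysin sequences break into short exact sequences
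$$
0\to N_k\to H^*_\Gamma(X_{>k-1})\to H^*_\Gamma(X_{>k})\to0
$$
of groups in even degrees. As $X_{>-1}$ is contractible, $H^*_\Gamma(X_{>k})=S/I_k$ for ideals $I_k$ with $I_{-1}=0$, and the Gysin map identifies $N_k$ with $I_k/I_{k-1}$.

For $k\le\min(a,b)$ let $Y$ be the space of pairs $(V,M)$ with $V\in G(a,k)$ and ${\rm im}\,M\subset V$, and let $\pi(V,M)=M$. Since $Y$ is a vector bundle over $G(a,k)$, we have $H^*_\Gamma(Y)=G_k(f)$. Also, $Y$ is the zero set of a transverse section of ${\rm Hom}(\C^b,\C^a/V)$, whose Euler class is $\Res(\phi',g)$. Hence $\pi_*\alpha=\int\alpha\Res(\phi',g)$. Over $X_{>k-1}$ the proper map $\pi$ is an embedding with image $X_k$. So $\pi_*\alpha$ restricts there to the Gysin image of the class of $\alpha$ in $N_k$. As $G_k(f)\to N_k$ is onto, $I_k=I_{k-1}+{\rm im}\,\pi_*$. By induction $I_k=J_k(f,g)$, and the stated isomorphism follows. For larger $k$ both ideals equal $S$. Finally, $M\mapsto M^\dagger$ is equivariant and preserves the rank, so $J_k(f,g)=J_k(g,f)$. \hfill$\Box$

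\medskip
The differential of $K_k(f,g)$ is linear in $g\bmod f$. For the singular varieties we need a resolution of $J_k$ with the same property. Let $T_a$ be the polynomial ring over $\F$ on the coefficients of a monic $f$ of degree $a$ and of $r=r_0+\dots+r_{a-1}t^{a-1}$. By the \emph{weight} of an element we mean its degree in the $r_j$.

\medskip
{\sf [Lemma 3]} For $k\ge0$ the ideal $J_k(f,r)\subset T_a$ is generated in weight $(a-k)_+$. It has a finite free resolution $L_k$ in which all entries of the differentials have weight one. The total rank $\beta_k(a)$ of $L_k$ equals $1$ if $k=0$ or $k\ge a$, and
\begin{equation}\label{beta}
\beta_k(a)+\beta_{k-1}(a)=2^k\binom ak,\qquad 1\le k\le a.
\end{equation}
Write $L_k(f,g)$ for the complex obtained by substituting $r=g\bmod f$. Over $S_{a,b}$ it is a resolution of $J_k(f,g)$, for every $b\ge0$.

{\sf [Proof]} Setting $g=f+r$ identifies $T_a$ with $S_{a,a}$. This ring is graded both by cohomological degree and by weight. Let $L_k$ be the minimal bigraded free resolution of $J_k$.

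For $s\le a$, the resolution $K_s(f,r)$ of $N_s$ has a differential of weight one, so it is minimal. Thus $\Tor_j(N_s,\F)$ has weight $j$, and the total dimension of these groups is $2^s\binom as$. The factor $\Res(\phi',r)$ in Lemma 2(ii) has weight $a-s$. Hence $\Tor_j(J_s/J_{s-1},\F)$ has weight $a-s+j$.

For $k\ge a$ we have $J_k=T_a$, so let $k<a$. The ideal $J_k$ is filtered by the quotients $J_s/J_{s-1}$ with $s\le k$. So all weights of $\Tor_j(J_k,\F)$ are at least $a-k+j$. On the other hand $\Tor_j(J_k,\F)=\Tor_{j+1}(T_a/J_k,\F)$, and $T_a/J_k$ is filtered by the quotients with $k<s\le a$. So all weights are at most $a-(k+1)+(j+1)=a-k+j$. The $j$-th term of $L_k$ is therefore generated in weight $a-k+j$, which proves the first two assertions.

For $1\le k\le a$ the maps $\Tor_j(J_{k-1},\F)\to\Tor_j(J_k,\F)$ vanish, because the two sides have different weights. The long exact sequence then gives (\ref{beta}). The ideal $J_0$ is principal, so $\beta_0(a)=1$.

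Lastly, $\Tor^{T_a}_j(N_s,S_{a,b})=H_j(K_s(f,g))=0$ for $j>0$, by Lemma 2(i) for the pair $(a,b)$. The two filtrations give the same vanishing for $J_k$ and for $T_a/J_k$. Hence $L_k(f,g)$ resolves $J_k\otimes S_{a,b}$, and this module maps isomorphically onto the ideal $J_k(f,g)$. \hfill$\Box$

\medskip
We can now treat the states of fixed Schmidt rank. For $k\ge1$ put
$$
\kappa_{a,b}(u)=\qb ak\prod_{j=0}^{k-1}(1+uq^{b-j}),\qquad
C_{a,b}(u)=\frac{\kappa_{a,b}(u)-\kappa_{b,a}(u)}{1+u}.
$$

{\sf [Theorem 1]} For $1\le k\le n\le m$ and every field $\F$,
\begin{equation}\label{main}
P(D_k)=\sum_{i=1}^{l-1}\,[E_i]\;C_{d_i,d_{i+1}}\big(z^{2E_i-1}\big).
\end{equation}
In characteristic zero this becomes
\begin{equation}\label{main0}
P(D_k)=\sum_{d=k}^{n}q^{d-k}\qb{d-1}{k-1}\,[m+n+1-2d]\prod_{i=1}^{k-1}\big(1+z^{2(m+n-d-k+i)+1}\big).
\end{equation}
If the distinct values among $\mu_1,\dots,\mu_k$ occur with multiplicities $k_1,\dots,k_s$, then over every field
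\begin{equation}\label{orbit}
P(D(\mu))=\frac{[k]!}{[k_1]!\cdots[k_s]!}\,P(D_k).
\end{equation}

{\sf [Proof]} We use the following case of Munkholm's theorem \cite{munk}. Let $E\to B$ be a fibration over a simply connected base and let $B'\to B$ be a map. If $H^*(E)$, $H^*(B)$ and $H^*(B')$ are polynomial rings on finitely many generators of even degree, then the cohomology of the pull-back is isomorphic to $\Tor^{H^*(B)}(H^*(E),H^*(B'))$ as a graded vector space. In characteristic two the theorem requires the cup-one squares of the generators to vanish. This holds here because they have odd degree.

Take $(a,b)=(n,m)$. The circle $\{(I,e^{i\theta}I)\}\subset\Gamma$ acts freely on $X_k$ by scalars, so its Borel construction is homotopy equivalent to $D_k$. This Borel construction is the pull-back of the one for $\Gamma$ along $BS^1\to B\Gamma$. The induced map $S\to H^*(BS^1)=R$ sends $(f,g)$ to $(f_1,f_0)$, and $x$ corresponds to the hyperplane class up to sign. By Lemma 2(i),
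\begin{equation}\label{tor}
H^*(D_k)\cong\Tor^S(N_k,R)=H_*(K_k(f_1,f_0)).
\end{equation}
Give $x$ and $t$ degree one. An element of degree $s$ and homological degree $j$ then has cohomological degree $2s-j$. We record it by the monomial $q^su^j$, and set $u=z^{-1}$ only at the end.

Let $f,g\in R[t]$ be homogeneous, monic of degrees $a,b$, and coprime over $\F(x)$. Then $\deg y_j=b-j$, so the graded rank of $K_k(f,g)$ over $R$ is $\kappa_{a,b}(u)$. Over $\F(x)$ the polynomial $g$ is invertible modulo $\phi$. The $\partial y_j$ then generate the unit ideal, so the complex becomes exact. By the graded Smith normal form, $K_k(f,g)$ is therefore a direct sum of shifted complexes $R\xrightarrow{x^e}R$ with $e\ge0$, which we call blocks of length $e$. If the generator of the target of a block is recorded by $q^su^j$, its homology is recorded by $q^su^j[e]$. We need two facts.

(a) The complexes $K_k(f,g)$ and $K_k(g,f)$ have the same blocks of positive length. Indeed, the description of $N_k$ is symmetric in $f$ and $g$, so both compute the graded $R$-modules $\Tor^{S_{a,b}}_j(N_k,R)$.

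(b) By (\ref{euclid}), $K_k(f_i,f_{i-1})$ is $K_k(f_i,f_{i+1})$ with its differential multiplied by $\gamma_ix^{e_i}$ and the degree of each $y_j$ raised by $e_i$. So the length of every block grows by $e_i$, and $u$ is replaced by $uq^{e_i}$.

We start from $K_k(f_l,f_{l-1})=0$ and let $i$ decrease from $l-1$ to $1$. All blocks of $K_k(f_{i+1},f_i)$ have positive length, by (b) at the preceding step. By (a), $K_k(f_i,f_{i+1})$ consists of these blocks together with some blocks of length zero. The new blocks have graded rank $\kappa_{d_i,d_{i+1}}-\kappa_{d_{i+1},d_i}$, so their targets are recorded by $C_{d_i,d_{i+1}}(u)$. They then undergo (b) for the indices $i,i-1,\dots,1$. In $K_k(f_1,f_0)$ they have length $E_i$, and their targets are recorded by $C_{d_i,d_{i+1}}(uq^{E_i})$. Summing over $i$ and putting $u=z^{-1}$ gives (\ref{main}).

In characteristic zero the pairs $(d_i,d_{i+1})$ are the pairs $(d,d-1)$, with $E_i=m+n+1-2d$. Those with $d<k$ contribute nothing. For $d\ge k$ the two Pascal rules for Gaussian coefficients give
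$$
\qb dk(1+uq^{d-k})-\qb{d-1}{k}(1+uq^d)=(1+u)\,q^{d-k}\qb{d-1}{k-1}.
$$
Hence $C_{d,d-1}(u)=q^{d-k}\qb{d-1}{k-1}\prod_{i=1}^{k-1}(1+uq^{d-k+i})$, and (\ref{main0}) follows.

Finally, write a matrix with nonzero singular values $\mu$ as $M=(MM^\dagger)^{1/2}U$, with $U$ a partial isometry of rank $k$. The phase acts on $U$ only. The first factor amounts to an orthogonal splitting of ${\rm im}\,U$ into subspaces of dimensions $k_1,\dots,k_s$. So $D(\mu)$ is a flag bundle of a complex vector bundle over the space of partial isometries modulo phase, and this space is a deformation retract of $D_k$. The Leray--Hirsch theorem gives (\ref{orbit}). \hfill$\Box$

\medskip
We turn to the sets $D_{\le k}$ and $D_{>k}$. In general they are not homogeneous, and Munkholm's theorem does not apply to them. For $0\le k\le n$ choose $1\le j<l$ with $d_j\ge k\ge d_{j+1}$, and put
\begin{equation}\label{nu}
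\nu_k=\sum_{i=1}^{l-1}e_i\,(d_i-k)_+=c_k+(d_j-k)(k-d_{j+1}).
\end{equation}
The sum telescopes because $e_i(d_i-k)=(d_{i-1}-k)(d_i-k)-(d_i-k)(d_{i+1}-k)$.

\medskip
{\sf [Theorem 2]} For $1\le k<n$ and every field $\F$,
\begin{equation}\label{closed}
P(D_{>k})=[\nu_k]+W_k(z),\qquad P(D_{\le k})=[mn-\nu_k]+z^{2mn-3}\,W_k(z^{-1}),
\end{equation}
where, with $P(D_s)$ given by (\ref{main}),
\begin{equation}\label{W}
W_k(z)=\sum_{s=k+1}^{n}(-z)^{s-k-1}\Big(q^{c_s}P(D_s)+[\nu_s]-[\nu_{s-1}]\Big).
\end{equation}
The class $x^j$ is nonzero on $D_{>k}$ exactly for $j<\nu_k$, and these classes span the image of $H^*(D_{>k-1})\to H^*(D_{>k})$. In characteristic zero $\nu_k=c_k$ and
\begin{equation}\label{W0}
zW_k=\sum_{d=k+1}^{n}\sum_{j=0}^{k-1}\omega_k(d,j)\qb{d-k+j-1}{j},
\end{equation}
where
$$
\omega_k(d,j)=z^{j^2}q^{\,c_k+d-k+j(m+n+1-d-k)}\,[m+n+1-2d]\qb{d-1}{k-1-j}.
$$

{\sf [Proof]} We first run the Euclidean algorithm on the complexes $L_k$. For a bounded complex of finitely generated free $R$-modules, let $\tau$ be the dimension over $\F$ of the torsion submodule of its homology. Let $\rho$ be the sum of the ranks of its differentials. By the Smith normal form, multiplying the differentials by $\gamma_ix^{e_i}$ increases $\tau$ by $e_i\rho$.

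Let $f,g\in R[t]$ be monic and coprime over $\F(x)$, with $\deg f=a$. For $k\ge1$ the complex $K_k(f,g)$ is exact over $\F(x)$, so it has $\rho=2^{k-1}\binom ak$. When $\Res(f,r)$ is inverted in $T_a$, the ideal $J_k$ becomes the unit ideal and its resolution splits. Hence $L_k(f,g)$ has one-dimensional homology over $\F(x)$, and its $\rho$ equals $\rho_k(a)=(\beta_k(a)-1)/2$. Lemma 3 gives
\begin{equation}\label{rho}
2^{k-1}\binom ak=\rho_k(a)+\rho_{k-1}(a)+(a-k+1)_+-(a-k)_+,\qquad a\ge0,\ k\ge1.
\end{equation}

By Lemmas 2 and 3, both $L_k(f,g)$ and $L_k(g,f)$ compute $\Tor^{S_{a,b}}(J_k,R)$, and $J_k(f,g)=J_k(g,f)$ in $R$. By Lemma 3 and (\ref{euclid}), passing from $(f_i,f_{i+1})$ to $(f_i,f_{i-1})$ multiplies the differentials of $L_k$ by $\gamma_ix^{e_i}$ and the ideal $J_k$ by $x^{e_i(d_i-k)_+}$. For the pair $(f_l,f_{l-1})$ we have $L_k=R$ and $J_k=R$. Descending on $i$ as before, and using (\ref{tor}) for the last equality, we obtain
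\begin{gather}
J_k(f_1,f_0)=(x^{\nu_k}),\qquad \tau_k:=\tau\big(L_k(f_1,f_0)\big)=\sum_{i=1}^{l-1}e_i\,\rho_k(d_i)\qquad(0\le k\le n),\label{tau}\\
\dim H^*(D_k)=2^{k-1}\sum_{i=1}^{l-1}e_i\binom{d_i}{k}\qquad(1\le k\le n).\label{total}
\end{gather}
Together with (\ref{nu}) and (\ref{rho}) this yields
\begin{equation}\label{count}
\dim H^*(D_k)=\tau_k+\tau_{k-1}+\nu_{k-1}-\nu_k,\qquad 1\le k\le n.
\end{equation}

Next we compare (\ref{count}) with an upper bound from a spectral sequence. L\H{o}rincz and Raicu \cite{lr} use a comparison of this kind in the affine case, with a different spectral sequence. Take $(a,b)=(n,m)$ and $0\le k\le n$. The circle acts freely on $X_{>k}$, and $B\Gamma$ is simply connected. So by Lemma 2(ii) there is an Eilenberg--Moore spectral sequence \cite{mcc}
$$
\Tor^S_j(S/J_k,R)\ \Longrightarrow\ H^*(D_{>k}).
$$
The column $j=0$ is $R/(x^{\nu_k})$. The column $j=1$ is the kernel of the nonzero map $J_k\otimes_SR\to R$, which is the torsion submodule since $J_k\otimes_SR$ has rank one. The columns $j\ge2$ are the torsion modules $\Tor_{j-1}^S(J_k,R)$. So the initial term has total dimension $\nu_k+\tau_k$.

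The column $j=0$ consists of permanent cycles, and what survives of it is the span of the powers of $x$ in $H^*(D_{>k})$. Let $\nu_k-\epsilon_k$ be the dimension of this span, so that $\epsilon_k\ge0$. The differentials then have total rank at least $\epsilon_k$, whence
$$
\dim H^*(D_{>k})\le\nu_k+\tau_k-2\epsilon_k.
$$
For $k\ge1$, the rank $\sigma_k$ of the restriction $H^*(D_{>k-1})\to H^*(D_{>k})$ is at least $\nu_k-\epsilon_k$. The Gysin sequence
$$
\cdots\to H^{j-2c_k}(D_k)\to H^j(D_{>k-1})\to H^j(D_{>k})\to H^{j+1-2c_k}(D_k)\to\cdots
$$
now gives
\begin{align*}
\dim H^*(D_k)&=\dim H^*(D_{>k-1})+\dim H^*(D_{>k})-2\sigma_k\\
&\le\tau_k+\tau_{k-1}+\nu_{k-1}-\nu_k-2\epsilon_{k-1}.
\end{align*}
By (\ref{count}), $\epsilon_{k-1}=0$ and all the inequalities used are equalities. This holds for every $1\le k\le n$, and $\epsilon_n=0$ because $\nu_n=0$. Therefore
\begin{equation}\label{open}
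\epsilon_k=0,\qquad \sigma_k=\nu_k,\qquad \dim H^*(D_{>k})=\nu_k+\tau_k.
\end{equation}
This proves the assertions about the powers of $x$.

Define $W_k=P(D_{>k})-[\nu_k]$. Since the image of the restriction is now known in each degree, the Gysin sequence gives
\begin{equation}\label{rec}
q^{c_k}P(D_k)=[\nu_{k-1}]-[\nu_k]+W_{k-1}+zW_k,\qquad W_n=0.
\end{equation}
The solution of this recursion is (\ref{W}). By its long exact sequence, the pair $(CP^{mn-1},D_{>k})$ has Poincar\'e polynomial $[mn]-[\nu_k]+zW_k$. The duality $H^j(CP^{mn-1},D_{>k})\cong H_{2mn-2-j}(D_{\le k})$ then gives the second formula in (\ref{closed}).

In characteristic zero $\nu_k=c_k$ by (\ref{nu}). Expanding the product in (\ref{main0}) by the $q$-binomial theorem, we find
$$
q^{c_k}P(D_k)=\sum_{d=k}^{n}\sum_{j=0}^{k-1}\omega_k(d,j)\qb{d-k+j}{j}.
$$
The term $(d,j)=(k,0)$ equals $[c_{k-1}]-[c_k]$. In the terms with $j\ge1$ we use
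$$
\qb{d-k+j}{j}=\qb{d-k+j-1}{j}+q^{d-k}\qb{d-k+j-1}{j-1}
$$
and $zq^{d-k}\omega_k(d,j)=\omega_{k-1}(d,j-1)$. This shows that the polynomials defined by (\ref{W0}) satisfy (\ref{rec}), which determines them. \hfill$\Box$

\medskip
Comparing different fields now gives the torsion primes.

\medskip
{\sf [Theorem 3]} Let $p$ be a prime.

(i) For $2\le k\le n$, the integral cohomology of $D_k$ has $p$-torsion if and only if $p$ divides $\Delta_{k-1}\Delta_k\cdots\Delta_{n-1}$. The same holds for every $D(\mu)\subset D_k$.

(ii) For $2\le k<n$, the integral cohomology of $D_{\le k}$ has $p$-torsion if and only if $p$ divides $\Delta_k\cdots\Delta_{n-1}$. The same holds for $D_{>k}$.

(iii) For $n\ge2$, the integral cohomology of the set $D_{>1}$ of entangled pure states has $p$-torsion if and only if $p$ divides $\Delta_1=\binom{m+n-2}{n-1}$.

{\sf [Proof]} These spaces are semialgebraic, so their integral cohomology is finitely generated. Hence $p$-torsion occurs exactly when the total Betti number over $\F_p$ exceeds the rational one. By (\ref{nu}), (\ref{closed}), (\ref{tau}), (\ref{total}) and (\ref{open}), the total Betti numbers of $D_k$, $D_{>k}$ and $D_{\le k}$ are $\sum_ie_i\psi(d_i)$, plus $mn$ in the last case, where respectively
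$$
\psi(a)=2^{k-1}\binom ak,\qquad \psi(a)=\rho_k(a)+(a-k)_+,\qquad \psi(a)=\rho_k(a)-(a-k)_+.
$$
Since $\psi(0)=0$,
$$
\sum_{i=1}^{l-1}e_i\psi(d_i)=(m-n)\psi(n)+\sum_{i=1}^{l-1}(d_i-d_{i+1})\big(\psi(d_i)+\psi(d_{i+1})\big).
$$
The last sum is twice the area under the polygon with vertices $(d_i,\psi(d_i))$. Suppose that all the second differences $\psi''(d)=\psi(d+1)-2\psi(d)+\psi(d-1)$ are nonnegative. Then this area is at least its value for the full list $n,n-1,\dots,0$. It is strictly larger exactly when $\psi''(d)>0$ for some omitted $d$, that is, for some $d$ with $p\mid\Delta_d$.

For the first function and $k\ge2$ we have $\psi''(d)=2^{k-1}\binom{d-1}{k-2}$. This is nonnegative, and positive exactly for $d\ge k-1$. With (\ref{orbit}) this proves (i).

The recursion (\ref{rho}), with $\rho_0=0$, has the solution
$$
\sum_{a\ge0}\rho_k(a)y^a=\frac{y^{k+1}}{1-y^2}\left(\frac{2^k}{(1-y)^k}-1\right)=\frac{y^{k+1}}{(1-y)^2}\sum_{j=0}^{k-1}\frac{2^j}{(1-y)^j}.
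$$
So for $\psi(a)=\rho_k(a)\pm(a-k)_+$, the number $\psi''(d)$ is the coefficient of $y^d$ in
$$
y^k\Big(\sum_{j=0}^{k-1}2^j(1-y)^{-j}\pm1\Big).
$$
It is nonnegative. If $k\ge2$, it is positive exactly for $d\ge k$, for either sign. If $k=1$ and the sign is $+$, it is positive exactly for $d=1$. This proves (ii) and (iii). \hfill$\Box$

\medskip
{\sf [Corollary]} The two sides of (\ref{prod}) are homotopy equivalent if and only if $k=1$ or $k=n=m$. In these cases they are biholomorphic.

{\sf [Proof]} In characteristic zero $e_1=m-n+1$ and all other $e_i$ equal $2$. So (\ref{total}) gives
\begin{equation}\label{totalQ}
\dim H^*(D_k;\mathbb{Q})=2^{k-1}\binom nk\left(m-n+1+\frac{2(n-k)}{k+1}\right).
\end{equation}
The middle factor of (\ref{prod}) is $PGL_k(\C)$, so the product has total rational Betti number $2^{k-1}\binom nk\binom mk$. Now
$$
m-n+1+\frac{2(n-k)}{k+1}\le m-k+1\le\binom mk,
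$$
and the second inequality is strict unless $k=1$ or $k=m$. For $k=1$, (\ref{prod}) is given by the Segre embedding. For $k=n=m$ both Grassmannians are points and both sides are $PGL_k(\C)$. \hfill$\Box$

\medskip
Theorem 1 also tests the product formulas proposed for $D(\mu)$. The one in Theorem 2 of \cite{yu} contains a torus of dimension $k-1$. By (\ref{main0}) and (\ref{orbit}) we have $H^1(D(\mu);\mathbb{Q})=0$, so that formula holds only for $k=1$. The one announced in \cite{szk} for $n=m$ is the product of the flag manifold of type $(n-k,k_1,\dots,k_s)$ with the manifold of orthonormal $k$-frames in $\C^n$ modulo phase. By (\ref{totalQ}) for $k\times n$ matrices, the latter manifold has total Betti number $2^{k-1}(n-k+1)$. Comparison with (\ref{orbit}) and (\ref{totalQ}) shows that this decomposition fails whenever $1<k<n$.

As a first example take $k=n=m$, so that $D_n$ retracts onto the manifold $PU(n)$ of maximally entangled states. Let $\F=\F_p$ and let $p^s$ be the largest power of $p$ dividing $n$. Then $(t+1)^n=(t^{p^s}+1)^{n/p^s}$, so $d_2=n-p^s$ and $E_1=p^s$. Only $i=1$ contributes to (\ref{main}), and
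$$
P(D_n)=[p^s]\prod_{1\le j\le n,\ j\ne p^s}(1+z^{2j-1}).
$$
This agrees with the result of Baum and Browder \cite{bb}.

As a second example take $n=3$, $m=4$, $k=2$, the case worked out in coordinates in \cite{yu}. Here $\Delta_1=10$ and $\Delta_2=6$, so the torsion primes of $D_2$ are $2$, $3$ and $5$. Theorem 1 gives the following polynomials.
$$
\begin{array}{c|c|l}
\F&(d_1,\dots,d_l)&\ P(D_2)\\ \hline
\mathbb{Q}&(3,2,1,0)&\ 1+2z^2+3z^4+2z^6+2z^9+3z^{11}+2z^{13}+z^{15}\\
\F_2&(3,0)&\ (1+z^5)\,[3]\,[4]\\
\F_3&(3,1,0)&\ (1+z^7)\,[3]^2\\
\F_5&(3,2,0)&\ (1+z^7)\,[3]^2
\end{array}
$$
Each satisfies Poincar\'e duality in dimension $15$, the dimension of the compact orbit onto which $D_2$ retracts. The total rational Betti number is $16$, whereas the product (\ref{prod}) has $36$. For the closure, Theorem 2 gives $P(D_{\le2})=[10]+(1+z^2)(z^7+z^{12}+z^{14})$ over $\mathbb{Q}$.

In summary, we have obtained the Betti numbers over every field, and the torsion primes, of the sets of bipartite pure states defined by given Schmidt coefficients, by a given Schmidt rank, or by an upper or lower bound on the rank. The Betti numbers depend on the field only through the set of degrees $\Delta_d$ that vanish in it. We have not determined the cup products or the orders of the torsion groups. The latter would need a substitute for Lemma 1 over the integers, where the remainders cannot be made monic.

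\end{document}
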